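\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\sm}{\setminus}

\newtheorem{mainthm}{Theorem}
\newtheorem{mainprp}[mainthm]{Proposition}
\newtheorem{prp}{Proposition}[section]
\newtheorem{lem}[prp]{Lemma}
\newtheorem*{extlem}{Lemma}
\numberwithin{equation}{section}

\title[A short proof of symmetry breaking for screened liquid drops]
{A short proof of symmetry breaking in the screened liquid drop model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bronsard, Merlet and Pegon proved that the three-dimensional liquid drop model has connected
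minimizers other than balls for a Yukawa potential, and non-radial ones for a truncated Coulomb
potential. We give a short proof of both results which can be checked by hand. Core-shells are
excluded by their first-order optimality conditions, with no need to evaluate their energy, and in
the Yukawa case a slab replaces the cylinder as the competitor. With two tabulated values of Bessel
functions, the same argument proves the conjecture of these authors that non-radial minimizers also
exist for some Yukawa potential.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Given a radial kernel $G\ge0$ on $\R^3$ and a mass $m>0$, the generalized liquid drop problem is
\begin{equation}\label{minpb}\tag{P}
\inf\big\{\cE(E):E\subset\R^3,\ |E|=m\big\},\qquad
\cE(E)=P(E)+\int_{E\times E}G(x-y)\,dx\,dy,
\end{equation}
where $P$ is the perimeter. Gamow's model is the case $G(x)=1/|x|$. This paper concerns its two
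screened versions with range $\kappa>0$, given by the truncated Coulomb and Yukawa potentials
\[
R_{1,\kappa}(x)=\frac{\ind_{|x|<\kappa}}{|x|},\qquad Y_{1,\kappa}(x)=\frac{e^{-|x|/\kappa}}{|x|}.
\]
The following results provide the background.
\begin{itemize}
\item In Gamow's model, balls are the only minimizers up to a critical mass, and beyond it there is
no minimizer \cite{CG}. The least energy-per-mass ratio was already known to be attained \cite{FL}.
\item For the Yukawa potential, minimizers of small mass are balls, and minimizers exist for all
masses if $2\pi\kappa^3<1$ \cite{BDT}. See also \cite{Peg,CDR} on the question of existence.
\item In the plane, Yukawa minimizers of large mass need not be disks, and annuli appear in the
limit \cite{MNS}.
\end{itemize}

Our purpose is to give a simple proof of the two main theorems of Bronsard, Merlet and Pegon
\cite{BMP}. We obtain them in a slightly stronger form, in which \emph{every} minimizer of mass $m$
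is connected.

\begin{mainthm}[Non-ball minimizers]\label{thm1}
Let $G=R_{1,\kappa}$ with $\kappa=11/10$, or $G=Y_{1,\kappa}$ with $\kappa=0.56$. There is a mass
$m>0$ for which \eqref{minpb} has a minimizer, every minimizer is connected, and no minimizer is a
ball or a finite or countable disjoint union of balls.
\end{mainthm}

The introduction of \cite{BMP} prints the Yukawa parameter as $28/5$. We read this as a misprint for
$28/50=0.56$, which is the value treated in the proof \cite[Section~4.3]{BMP}. We claim nothing for
$\kappa=28/5$.

\begin{mainthm}[Non-radial minimizers]\label{thm2}
Let $G=R_{1,\kappa}$ with $\kappa=11/10$. There is a mass $m>0$ for which \eqref{minpb} has a
minimizer, every minimizer is connected, and no minimizer is a ball, a core-shell
$B_R\sm\overline B_r$ with $0<r<R$, a finite or countable disjoint union of such sets, or a radial
set.
\end{mainthm}

It is conjectured in \cite{BMP} that the same holds for some Yukawa potential. Our method gives this
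as a by-product.

\begin{mainthm}\label{thm3}
The conclusion of Theorem~\ref{thm2} holds for $G=Y_{1,\kappa}$ with $2\pi\kappa^3=6/5$.
\end{mainthm}

We now describe the argument. As in \cite{BMP}, we compare energy-per-mass ratios. It is convenient
to subtract the ratio from its bulk value and to work with the \emph{gain}
\[
\gamma(E)=\|G\|_{L^1}-\frac{\cE(E)}{|E|}.
\]
Let $\Gamma_1$, $\Gamma_2$ and $\Gamma_3$ be the best gains of infinite slabs, infinite cylinders
and balls, as defined in \eqref{gammaj}. Comparing these three shapes is classical in the physics of
nuclear matter \cite{RPW}. Theorems~\ref{thm1} and~\ref{thm2} rest on two elementary inequalities.

\begin{mainprp}\label{prpT}
For $G=R_{1,\kappa}$ with $\kappa=11/10$, we have $\max(\Gamma_1,\Gamma_3)<\Gamma_2$.
\end{mainprp}

\begin{mainprp}\label{prpY}
For $G=Y_{1,\kappa}$ with $\kappa=0.56$, we have $\Gamma_3<\Gamma_1$.
\end{mainprp}

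The inequality $\Gamma_3<\Gamma_2$ in Proposition~\ref{prpT} and the choice of the cylinder of
diameter $\kappa$ are due to \cite{BMP}, where the formulas for balls that we rederive below also
appear. The proof becomes shorter in three places.
\begin{enumerate}
\item In \cite{BMP} the ratio of core-shells is computed and then minimized in six separate regimes.
Here we use only the optimality conditions on the two boundary spheres. A linear combination of them
shows that an optimal core-shell with $r+R\ge\kappa$ is no better than the slab of the same
thickness. For $r+R<\kappa$ they have no solution.
\item The cylinders of \cite{BMP} lead to Catalan's constant in the truncated case, and to a certified
sum of $3\cdot10^4$ Bessel terms in the Yukawa case. In the first case a polynomial bound with three
terms suffices. In the second we use a slab, whose gain is elementary.
\item Instead of using generalized minimizers, we minimize the ratio under an upper bound on the mass.
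This device is due to Frank and Lieb \cite[Lemma~3.5]{FL}. It also supplies the bound on the
Lagrange multiplier that is needed in~(1).
\end{enumerate}
Apart from standard facts on sets of finite perimeter, the proofs of Theorems~\ref{thm1}
and~\ref{thm2} quote only a general compactness lemma from \cite{FL}.

\subsection*{Outline of the paper}
Section~\ref{S1} contains the arguments common to both potentials. Section~\ref{S2} proves
Proposition~\ref{prpT} and Theorem~\ref{thm2}, which includes the truncated case of
Theorem~\ref{thm1}. Section~\ref{S31} proves Proposition~\ref{prpY} and completes
Theorem~\ref{thm1}. Section~\ref{S32}, on which nothing else depends, proves Theorem~\ref{thm3}.

\subsection*{Notation}
\begin{itemize}
\item Sets are identified up to null sets. Balls, core-shells and radial sets may have any center.
\item As in \cite{BMP}, connectedness is measure theoretic: $E$ is \emph{connected} if it has no
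partition into sets $E'$, $E''$ of positive mass with $P(E)=P(E')+P(E'')$.
\item In a countable disjoint union of balls and core-shells, the perimeters of the pieces are
understood to have a finite sum. Some such convention is needed, because by Vitali's theorem every
open set is a countable disjoint union of balls up to a null set.
\item We take $\kappa$ as the unit of length and set $b=2\pi\kappa^3$. Replacing $\cE(E)$ by
$\kappa^{-2}\cE(\kappa E)$ multiplies all gains by $\kappa$ and turns the two kernels into
\[
G(x)=\frac b{2\pi}\,\frac{\ind_{|x|<1}}{|x|}\qquad\text{and}\qquad
G(x)=\frac b{2\pi}\,\frac{e^{-|x|}}{|x|}.
\]
From now on $G$ is one of these. We write $G(u)$ for its value at $|x|=u$.
\item The marginal of $G$ is $k(t)=\int_{\R^2}G(t,y)\,dy=2\pi\int_{|t|}^\infty uG(u)\,du$. It equals
$b(1-|t|)_+$ in the truncated case and $be^{-|t|}$ in the Yukawa case.
\end{itemize}

\section{Basic facts on the energy-per-mass ratio}\label{S1}

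\subsection{Connected minimizers}

We use the following compactness result.

\begin{extlem}[{Frank--Lieb \cite[Proposition~2.1 and Lemma~2.2]{FL}}]
Let $E_n\subset\R^3$ have bounded perimeters, and let $|E_n|$ converge to a finite positive limit.
After passing to a subsequence and translating each $E_n$, there are a set $E$ with $|E|>0$ and sets
$F_n\subset E_n$ such that
\[
|F_n\triangle E|\to0,\qquad P(F_n)+P(E_n\sm F_n)=P(E_n)+o(1).
\]
\end{extlem}

Here $E$ is the local limit of the $E_n$, and one takes $F_n=E_n$ if no mass is lost in this limit.

\begin{prp}\label{exist}
Suppose that some set has gain larger than $c\in\R$. Then there is $m>0$ for which \eqref{minpb} has
a minimizer, and every minimizer $E$ is connected, has $\gamma(E)>c$, and satisfies
\begin{equation}\label{opt}
\gamma(F)\le\gamma(E)\qquad\text{whenever }0<|F|\le|E|.
\end{equation}
\end{prp}

\begin{proof}
Let $M$ be the mass of the given set, let $\rho=\inf\{\cE(F)/|F|:0<|F|\le M\}$, and put
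$\cF(F)=\cE(F)-\rho|F|$. Then $\cF\ge0$ on sets of mass at most $M$. Call a set \emph{optimal} if it
attains the infimum $\rho$. Optimal sets have gain larger than $c$ and satisfy \eqref{opt}.

Let $(E_n)$ be a minimizing sequence for $\rho$. The perimeters are bounded, and the masses are
bounded away from $0$ by the isoperimetric inequality. So the lemma applies to a subsequence, and
since $G\ge0$,
\[
\cF(F_n)\le\cF(F_n)+\cF(E_n\sm F_n)\le\cF(E_n)+o(1)=o(1).
\]
By lower semicontinuity of $P$ and Fatou's lemma, $E$ is optimal. Moreover $|E|\le\lim|E_n|$.

Let $m$ be the infimum of the masses of optimal sets. Repeating the argument with optimal sets $E_n$
such that $|E_n|\to m$ shows that $m$ is positive and attained. The minimizers of \eqref{minpb} are
then exactly the optimal sets of mass $m$. Suppose that one of them, $E$, had a partition into sets
$E'$, $E''$ of positive mass with $P(E)=P(E')+P(E'')$. Then $\cF(E')+\cF(E'')\le\cF(E)=0$, so $E'$
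would be optimal with mass less than $m$, which is impossible.
\end{proof}

\begin{lem}\label{single}
Let $E$ be connected, with finite perimeter and $0<|E|<\infty$. If $E$ is a disjoint union of balls,
it is a ball. If $E$ is radial, or is a disjoint union of balls and core-shells, it is a ball or a
core-shell.
\end{lem}

\begin{proof}
For a disjoint union, $D\ind_E$ is the sum of the corresponding measures of the pieces. Spheres with
different centers meet in $\h^2$-null sets. Hence separating the pieces with a given center from the
others splits the perimeter additively. So all pieces have the same center and $E$ is radial. If
the pieces are balls, there is only one.

Now let $E=\{x:|x|\in A\}$. The set $A$ has locally finite perimeter in $(0,\infty)$, so it is a
locally finite union of intervals separated by gaps. Cutting $E$ along a sphere whose radius lies in
a gap adds no perimeter. Thus $A$ is a single interval, which is bounded because $|E|<\infty$.
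\end{proof}

\subsection{Slabs, cylinders and balls}

For $j=1,2,3$ and $x\ge0$, let $h_j(x)$ be the fraction of the unit ball of $\R^j$ that lies in
$\{|y_1|<x\}$. Thus $h_j=1$ on $[1,\infty)$, and on $[0,1]$
\[
h_1(x)=x,\qquad h_2(x)=\frac4\pi\int_0^x\sqrt{1-t^2}\,dt,\qquad h_3(x)=\frac{3x-x^3}2.
\]
Writing $z'=(z_1,\dots,z_j)$ for $z\in\R^3$, we define
\begin{equation}\label{gammaj}
\gamma_j(d)=\int_{\R^3}G(z)\,h_j\Big(\frac{|z'|}d\Big)\,dz-\frac{2j}d,\qquad
\Gamma_j=\sup_{d>0}\gamma_j(d).
\end{equation}
Since $h_3$ is concave, $\lambda\mapsto\gamma_3(1/\lambda)$ is concave on $(0,\infty)$, and it tends
to $0$ as $\lambda\to0$. For $j=1$ the definition reads
\begin{equation}\label{slab}
\gamma_1(d)=\|G\|_{L^1}-\frac2d\Big(1+\int_0^d(d-t)k(t)\,dt\Big).
\end{equation}

\begin{lem}\label{shapes}
A ball of diameter $d$ has gain $\gamma_3(d)$. For each $j$ and each $c<\Gamma_j$, some bounded set
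has gain larger than $c$.
\end{lem}

\begin{proof}
The interaction energy of $E$ equals $\int G(z)|E\cap(E+z)|\,dz$, so
\[
\gamma(E)=\int_{\R^3}G(z)\,\frac{|E\sm(E+z)|}{|E|}\,dz-\frac{P(E)}{|E|}.
\]
Let $D\subset\R^j$ be a ball of diameter $d$. The lens $D\cap(D+z')$ consists of two caps, congruent
to the two parts of $D$ outside a central strip of width $|z'|$. Hence
$|D\sm(D+z')|=h_j(|z'|/d)\,|D|$. For $j=3$ this is the first claim. For $E=D\times(0,L)^{3-j}$, the
set $E\sm(E+z)$ contains $(D\sm(D+z'))\times(0,L)^{3-j}$, so that
$\gamma(E)\ge\gamma_j(d)-2(3-j)/L$. It remains to choose $d$ with $\gamma_j(d)>c$ and $L$ large.
\end{proof}

\subsection{Optimal core-shells}

Let $E=B_R\sm\overline B_r$ with $0<r<R$, and let $v(s)\ge0$ be the value of the potential
$G*\ind_E$ at $|x|=s$. Integrating over each sphere $|y|=t$ with the variable $u=|x-y|$ gives the
classical formula
\begin{equation}\label{pot}
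v(s)=\int_r^R\frac{2\pi t}s\int_{|s-t|}^{s+t}uG(u)\,du\,dt
=\frac1s\int_r^Rt\,\big[k(s-t)-k(s+t)\big]\,dt.
\end{equation}

\begin{lem}\label{shell}
If the core-shell $E$ satisfies \eqref{opt} and $\gamma(E)>\Gamma_1$, then
\begin{enumerate}
\item[(a)] $v(r)\ge 1/r+1/R$;
\item[(b)] $R\,k(R+t)>r\,k(r+t)$ for some $t\in(r,R)$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{pot},
\[
\frac{\cE(E)}{4\pi}=r^2+R^2+\int_r^R\!\!\int_r^Rst\,\big[k(s-t)-k(s+t)\big]\,ds\,dt.
\]
As $k$ is even and continuous, this is a $C^1$ function of $(r,R)$, with partial derivatives
$2r-2r^2v(r)$ and $2R+2R^2v(R)$. Those of $|E|/(4\pi)$ are $-r^2$ and $R^2$. By \eqref{opt}, $E$ has
least energy among core-shells of the same mass, so there is a multiplier $\mu$ with
\begin{equation}\label{EL}
v(R)+\frac1R=\frac\mu2,\qquad v(r)-\frac1r=\frac\mu2.
\end{equation}
Since $v(R)\ge0$, this gives (a). Again by \eqref{opt}, decreasing $R$ cannot lower the ratio
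$\cE(E)/|E|$. Therefore $\mu\le\cE(E)/|E|$.

Put $d=R-r$ and $Q=\int_r^Rt\,[R\,k(R+t)-r\,k(r+t)]\,dt$. By \eqref{pot},
\[
R^2v(R)-r^2v(r)=\int_0^d\big[R(R-t)-r(r+t)\big]k(t)\,dt-Q=(R+r)\int_0^d(d-t)k(t)\,dt-Q.
\]
Multiply the two equations \eqref{EL} by $R^2$ and $r^2$ respectively, and subtract:
\[
\frac\mu2\,(R^2-r^2)=(R+r)\Big(1+\int_0^d(d-t)k(t)\,dt\Big)-Q.
\]
Comparing with \eqref{slab}, we obtain
\[
\gamma(E)\le\|G\|_{L^1}-\mu=\gamma_1(d)+\frac{2Q}{R^2-r^2}.
\]
As $\gamma(E)>\Gamma_1$, it follows that $Q>0$, which implies (b).
\end{proof}

\section{Truncated Coulomb potentials}\label{S2}

In this section $k(t)=b(1-|t|)_+$ and $b=2.662\,\pi$, so that $8.362<b<8.363$.

\subsection{Cylinders versus balls and slabs}

\begin{proof}[Proof of Proposition~\ref{prpT}]
We show that $\max(\Gamma_1,\Gamma_3)<1.0815<\gamma_2(1)$.

\smallskip\noindent\emph{Balls.}
For $0<\lambda\le1$,
\[
\gamma_3(1/\lambda)=2b\int_0^1t\,h_3(\lambda t)\,dt-6\lambda=(b-6)\lambda-\frac b5\lambda^3.
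\]
There is a critical point at $\lambda^2=5(b-6)/(3b)<1$. By concavity it is the maximum over all
$\lambda>0$. Hence
\[
\Gamma_3^2=\frac{20(b-6)^3}{27b}<\frac{20\cdot13.2}{27\cdot8.362}<1.1694<1.0815^2.
\]

\smallskip\noindent\emph{Slabs.}
Let $y=(1-d)_+$. The convex function $\frac94y^3$ lies above its tangent $1.08y-0.288$ at
$y=\frac25$. So \eqref{slab} gives
\[
d\,\gamma_1(d)=\frac b3-2-\frac b3y^3<0.79-\frac94y^3<1.08(1-y)\le1.08\,d,
\]
and $\Gamma_1\le1.08$.

\smallskip\noindent\emph{The cylinder of diameter $1$.}
By the binomial series, $\frac\pi4h_2(x)=x-x^3/6-\sum_{n\ge2}c_nx^{2n+1}$ on $[0,1]$, with all
$c_n>0$. Taking $x=1$ gives $\sum c_n=\frac56-\frac\pi4<\frac1{20}$. Therefore
\[
h_2(x)\ge\frac4\pi\Big(x-\frac{x^3}6-\frac{x^5}{20}\Big)\qquad\text{for }0\le x\le1.
\]
In spherical coordinates, $\int G(z)|z'|^p\,dz=\frac b{p+2}\int_0^\pi\sin^{p+1}\theta\,d\theta$. For
$p=1,3,5$ this equals $\pi b/6$, $3\pi b/40$ and $5\pi b/112$. Since $|z'|\le1$ on the support of $G$,
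\[
\gamma_2(1)\ge b\Big(\frac23-\frac1{20}-\frac1{112}\Big)-4>\frac{1021}{1680}\cdot8.362-4>1.0819.
\qedhere
\]
\end{proof}

\subsection{Non-radial minimizers}\label{S22}

\begin{proof}[Proof of Theorem~\ref{thm2}]
By Proposition~\ref{prpT} and Lemma~\ref{shapes}, we can apply Proposition~\ref{exist} with
$c=\max(\Gamma_1,\Gamma_3)$. Let $E$ be any minimizer for the resulting mass. It is connected, and it
is not a ball because $\gamma(E)>\Gamma_3$. By Lemma~\ref{single}, it remains to show that $E$ is not
a core-shell.

Suppose it is. By Lemma~\ref{shell}(b), $k(R+t)>0$ for some $t>r$, so $R+r<1$. Since $k$ is even and
$b$-Lipschitz, $k(r-t)-k(r+t)\le2br$. Using \eqref{pot}, then $b<9$, and finally $16r+1/r\ge8$, we get
\[
v(r)\le b(R^2-r^2)<9(1-2r)<9-16r\le1+\frac1r<\frac1R+\frac1r.
\]
This contradicts Lemma~\ref{shell}(a).
\end{proof}

\section{Yukawa potentials}\label{S3}

Now $k(t)=be^{-|t|}$ and $\|G\|_{L^1}=2b$. Evaluating \eqref{slab} and
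$\gamma_3(d)=2b\int_0^\infty te^{-t}h_3(t/d)\,dt-6/d$ gives
\begin{equation}\label{yuk}
\gamma_1(d)=\frac2d\big(b(1-e^{-d})-1\big),\qquad
\gamma_3(2R)=\frac{3(b-1)}R-\frac{3b\,\varphi(R)}{R^3},
\end{equation}
where $\varphi(R)=1-(1+R)^2e^{-2R}$ is increasing. We will use that for $p,q>0$ the function
$p/R-q/R^3$ is largest at $R^2=3q/p$, where it equals $2p/(3R)$.

\subsection{Slabs versus balls}\label{S31}

\begin{proof}[Proof of Proposition~\ref{prpY}]
Here $b=0.351232\,\pi$, so $1.103<b<1.104$. Since $e^4>50$,
\[
\Gamma_1\ge\gamma_1(4)>\tfrac12(1.103\cdot0.98-1)>0.04.
\]
Since $e^6>400$, we have $b\,\varphi(3)>1.1\cdot0.96>1$. Thus
\[
\gamma_3(2R)<\frac{0.312}R-\frac3{R^3}\qquad\text{for }R\ge3.
\]
The right-hand side is largest at $R=\sqrt{9/0.312}>5.3$, so it is at most $0.208/5.3<0.04$. It is
negative at $R=3$. As $\lambda\mapsto\gamma_3(1/\lambda)$ is concave and tends to $0$ at $0$, it
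follows that $\gamma_3(2R)<0$ for all $R\le3$. Hence $\Gamma_3<0.04$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
The truncated case is part of Theorem~\ref{thm2}. In the Yukawa case, Proposition~\ref{prpY} and
Lemma~\ref{shapes} allow us to apply Proposition~\ref{exist} with $c=\Gamma_3$. Every minimizer for
the resulting mass is connected and is not a ball. By Lemma~\ref{single} it is not a disjoint union
of balls either.
\end{proof}

\subsection{Non-radial minimizers}\label{S32}

\begin{proof}[Proof of Theorem~\ref{thm3}]
Here $b=6/5$. We first show that $\max(\Gamma_1,\Gamma_3)\le0.095<\Gamma_2$.

\smallskip\noindent\emph{Balls.}
By \eqref{yuk}, the derivative of $\gamma_3(2R)$ with respect to $1/R$ at $R=4$ is
$-0.075+52.875\,e^{-8}$, which is negative since $e^8>2500$. By concavity we may restrict to $R\ge4$.
There $\varphi>0.99$, so
\[
\gamma_3(2R)\le\frac{0.6}R-\frac{3.564}{R^3}\le\frac{0.4}{\sqrt{17.82}}<0.095.
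\]

\smallskip\noindent\emph{Slabs.}
We have $d\,\gamma_1(d)=0.4-2.4e^{-d}<0.095\,d$, because
\[
\min_d\big(0.095\,d+2.4e^{-d}\big)=0.095\Big(1+\log\frac{2.4}{0.095}\Big)>0.095(1+\log25)>0.4.
\]

\smallskip\noindent\emph{Cylinders.}
Let $D$ be the disk of radius $l$ and $u=G*\ind_{D\times\R}$. Viewed as a function on $\R^2$, $u$ is
bounded, radial and $C^1$, and it solves $-\Delta u+u=2b\ind_D$. In terms of modified Bessel
functions, $u(s)=2b(1-lK_1(l)I_0(s))$ for $s\le l$ and $u(s)=2b\,lI_1(l)K_0(s)$ for $s\ge l$. Its
mean over $D$ is therefore $2b(1-2I_1(l)K_1(l))$. By the proof of Lemma~\ref{shapes}, this mean also
equals $2b-\int G(z)h_2(|z'|/(2l))\,dz$. Hence
\[
\gamma_2(2l)=4b\,I_1(l)K_1(l)-\frac2l.
\]
By \cite[Table~9.8]{AS}, $e^{-3}I_1(3)=0.19682\ldots$ and $e^3K_1(3)=0.80656\ldots$, so
$\gamma_2(6)>4.8\cdot0.1587-\frac23>0.095$.

\smallskip\noindent\emph{Core-shells.}
As in Section~\ref{S22}, it remains to show that (a) and (b) of Lemma~\ref{shell} are incompatible.
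Condition (b) reads $Re^{-R}>re^{-r}$. Thus $R-r<\log(R/r)\le(R-r)/\sqrt{rR}$, which gives $R<1/r$ and
$r<1$. We insert $te^{-t}\le1/e$ and $\sinh r\le r(1+r^2)$ in \eqref{pot}. Since $2b<e$,
\[
v(r)=2b\,\frac{\sinh r}r\int_r^Rte^{-t}\,dt\le\frac{2b}e\,(1+r^2)\Big(\frac1r-r\Big)<\frac1r.
\]
This contradicts (a).
\end{proof}

\begin{thebibliography}{9}

\bibitem{AS} M. Abramowitz and I. A. Stegun (eds.): \emph{Handbook of Mathematical Functions},
National Bureau of Standards (1964).

\bibitem{BDT} L. Bronsard, K. DeMason and I. Topaloglu: The liquid drop model with a Yukawa
potential: existence of minimizers and sharp stability of the ball, arXiv:2608.19340 (2026).

\bibitem{BMP} L. Bronsard, B. Merlet and M. Pegon: Symmetry breaking in the liquid drop model with
screened interactions, arXiv:2510.11893 (2025, revised 2026).

\bibitem{CDR} X. Cheng, S. Daneri and E. Runa: On the existence of minimizers for the generalized
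liquid drop model, arXiv:2610.40500 (2026).

\bibitem{CG} O. Chodosh and M. Gianocca: No compromise in the liquid drop model, arXiv:2608.11517
(2026).

\bibitem{FL} R. L. Frank and E. H. Lieb: A compactness lemma and its application to the existence of
minimizers for the liquid drop model, \emph{SIAM J. Math. Anal.} \textbf{47} (2015), 4436--4450.

\bibitem{MNS} C. B. Muratov, M. Novaga and T. M. Simon: Euler's elastica functional as a large mass
limit of a two-dimensional non-local isoperimetric problem (2025).

\bibitem{Peg} M. Pegon: Large mass minimizers for isoperimetric problems with integrable nonlocal
potentials, \emph{Nonlinear Anal.} \textbf{211} (2021).

\bibitem{RPW} D. G. Ravenhall, C. J. Pethick and J. R. Wilson: Structure of matter below nuclear
saturation density, \emph{Phys. Rev. Lett.} \textbf{50} (1983), 2066--2069.

\end{thebibliography}

\end{document}
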